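\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Ques}[Thm]{Question}
\numberwithin{equation}{section}

\title{On the failure of Thurston rigidity for tamely ramified rational maps in positive characteristic}
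\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0em
\parskip.3em
\maketitle

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $p>0$, and let $f\in K(x)$ be a postcritically finite rational map. Over the complex numbers such maps are rigid by a theorem of Thurston, apart from the flexible Latt\`es maps. In characteristic $p$ wild ramification gives further exceptions, which leaves the problem whether rigidity holds for tamely ramified maps. We show that it fails for every $p$.

More precisely, we construct explicit non-isotrivial families of tame postcritically finite maps with a periodic critical point. They exist in every sufficiently large degree. For odd $p$ they also exist in degree $p$, and among polynomials. Every self-map of every four-point subset of $\BP^1(K)$ is the restriction of a tame map to its postcritical set, and there are families with arbitrarily large postcritical sets. As applications we obtain tame postcritically finite maps with attracting fixed points that attract no critical point, and, for odd $p$, tame maps over $\overline\BF_p$ that are not the reduction of any postcritically finite map in characteristic zero.
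\end{abstract}

\tableofcontents

\section{Introduction}
\label{Sec-Intro}

Let $K$ be an algebraically closed field and let $f\in K(x)$ be a separable rational map of degree $d\ge2$. Its \emph{postcritical set} $P(f)\subset\BP^1(K)$ is the union of the forward orbits of its critical values, and $f$ is \emph{postcritically finite} if this set is finite. For $K=\BC$, the rigidity theorem of Thurston \cite{DH} gives the following finiteness statement; see also \cite[\S~3]{Census}.
\begin{enumerate}
\item[(R)] \emph{For fixed $d$ and $n$, the maps $f$ of degree $d$ with $\#P(f)\le n$ that are not Latt\`es maps fall into finitely many conjugacy classes.}
\end{enumerate}
In particular, all these maps can be defined over $\overline\BQ$. Latt\`es maps have to be excluded, because multiplication by $3$ on the Legendre family of elliptic curves descends to maps with postcritical set $\{0,1,\infty,t\}$.

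From now on let $K$ have characteristic $p>0$. Then (R) is false for a simple reason. The polynomials $x^p+tx$ with $t\ne0$ are pairwise non-conjugate, and their only critical point is the fixed point $\infty$. These maps are wildly ramified. We call $f$ \emph{tame} if all its local degrees are prime to $p$. Tame covers of the line behave much like complex ones: by Grothendieck \cite[Exp.~XIII]{SGA1} they lift to characteristic zero, and there are only finitely many of given degree and branch locus. Tame maps with $n\ge3$ postcritical points are therefore cut out by $n-3$ equations on a Hurwitz space of dimension $n-3$, exactly as over $\BC$. So one is led to ask:
\begin{center}
\emph{Does {\rm(R)} hold for tame maps in characteristic $p$?}
\end{center}
We answer this question in the negative, for every $p$. A map with a periodic critical point is never a Latt\`es map, and the set $\{0,1,\infty,t\}$, taken up to $\PGL_2(K)$, determines $t$ up to six choices. Hence each of parts (a) and (b) of our main result contradicts (R), already over $\overline\BF_p$.

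\begin{Thm}[Theorems~\ref{Thm-Degrees}, \ref{Thm-Poly} and~\ref{Thm-Portraits}]\label{Thm-Intro}
\
\begin{enumerate}
\item Suppose that $d\ge\max(p,9)^2$, or that $p$ is odd and $d=p$. Then for all but finitely many $t\in K$ there is a tame map $f$ of degree $d$ with a periodic critical point and with $P(f)=\{0,1,\infty,t\}$.
\item Suppose that $p$ is odd. Then for every $t\in K\smallsetminus\{0,1\}$ there is a tame polynomial $f$ of degree $(2p+1)^2$ with $P(f)=\{0,1,\infty,t\}$.
\item Let $X\subset\BP^1(K)$ have four elements, and let $h\colon X\to X$ be any map. Then there is a tame map $f$ with $P(f)=X$ and $f|_X=h$ for which every point of $X$ is critical.
\end{enumerate}
\end{Thm}

The earlier results known to us point in the opposite direction. Pink \cite{Pink} proved (R) for quadratic maps in every odd characteristic, and he deduced that postcritically finite quadratic maps lift to characteristic zero. Benedetto, Ingram, Jones and Levy \cite{BIJL} showed that for $p>d$ the multipliers of a postcritically finite map over a global function field are constant, and they too obtained rigidity for $d=2$. Reduction modulo a prime was used by Epstein \cite{Epstein} and Silverman \cite{Silverman} to prove cases of Thurston's theorem for complex polynomials. The preprint \cite{Levy} of Levy gives wild counterexamples, and it announces rigidity for tamely ramified maps with a periodic critical point. Theorem~\ref{Thm-Intro} shows that this statement does not hold if tameness has the meaning given above.

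The examples are explicit. For odd $p$ and $t\ne0,\pm1$, the map of degree $p$ is
\begin{equation}\label{Eqn-DegreeP}
f_t(x)=\Big(\frac{x-t}{x-1}\Big)^{\frac{p+1}2}\Big(\frac{x+1}{x+t}\Big)^{\frac{p-1}2}.
\end{equation}
All its local degrees are less than $p$, and its postcritical set consists of the two cycles $0\leftrightarrow t$ and $1\leftrightarrow\infty$.

The idea is to imitate an $N$-th root by a rational function. The function $\varphi=(x^N-t^N)/(x^N-1)$ has the critical values $t^N$ and $1$. An $N$-th root of $\varphi$ would have the critical values $t$ and $1$, and these are a zero and a pole of $\varphi$. No such root exists in $K(x)$. However, if $q>N$ is a power of $p$, then the other critical points of a product $\prod(x-z_i)^{n_i}$ over the zeros and poles of $\varphi$ only see the exponents modulo $q$. We choose integers congruent to $1/N$ modulo $q$ whose sum over the $N$ zeros is exactly $1$, and similarly for the poles. The resulting function has the critical points and values that the root would have had. Modifying a cover by $p$-th powers is a known device, used for instance by Osserman \cite{Osserman} and by Sugiyama and Yasuda \cite{SY}. Here it serves to move the critical values onto prescribed points of the source.

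The failure of rigidity is not confined to four points. DeMarco, Koch and McMullen \cite{DKM} proved that every finite subset of $\BP^1(\overline\BQ)$ with at least two elements is a postcritical set, and that the dynamics on it can be prescribed if it has at least three. Theorem~\ref{Thm-Intro}(c) and the next theorem are results of the same kind in which transcendental points are allowed.

\begin{Thm}[Proposition~\ref{Prop-Roots} and Theorem~\ref{Thm-OnePoint}]\label{Thm-Intro2}
Let $C\subset\BP^1(\overline\BF_p)$ be a finite set with $\#C\ge3$, and let $t\in K$ be transcendental over $\BF_p$. Then there is a tame postcritically finite map $f$ with $P(f)\supset C\cup\{t\}$. If $p$ is odd, one can achieve $P(f)=C\cup\{t\}$.
\end{Thm}

Two further statements fail for tame maps. The first is the non-archimedean form of Fatou's theorem on which \cite{BIJL} is based. The second is liftability to characteristic zero.

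\begin{Cor}[Proposition~\ref{Prop-Attracting}]
Suppose that $K$ is complete for a non-trivial absolute value. Then there are tame postcritically finite maps of a fixed degree with attracting fixed points, of arbitrarily small non-zero multiplier, that attract no critical point.
\end{Cor}

\begin{Cor}[Theorem~\ref{Thm-NoLift}]
Let $p$ be odd. Then there are infinitely many conjugacy classes of tame maps of degree $2p-3$ over $\overline\BF_p$, with all critical points fixed, that are not the good reduction of any postcritically finite map in characteristic zero.
\end{Cor}

The article is organized as follows. Section~\ref{Sec-Notation} fixes notation. Section~\ref{Sec-Basic} contains the formal properties of tame maps that we need, and the lemma on twisting by $q$-th powers. Section~\ref{Sec-Four} constructs the families with four postcritical points and proves Theorem~\ref{Thm-Intro}. Section~\ref{Sec-Large} proves Theorem~\ref{Thm-Intro2}, and Section~\ref{Sec-Appl} the two corollaries. The only deep result that we quote is (R) over $\BC$, which enters in Theorem~\ref{Thm-NoLift} alone.

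\section{Notation}
\label{Sec-Notation}

\begin{itemize}
\item $K$ is an algebraically closed field of characteristic $p>0$, and $k\subset K$ is the algebraic closure of $\BF_p$. The letter $q$ always denotes a power of $p$ with $q>1$.
\item For $N$ prime to $p$, the group of $N$-th roots of unity in $K$ is $\mu_N$.
\item A \emph{map} is a non-constant $f\in K(x)$, regarded as a surjection $\BP^1(K)\to\BP^1(K)$.
\item The local degree of $f$ at $z$ is $e_f(z)$. It satisfies $e_{f\circ g}(z)=e_f(g(z))\,e_g(z)$. The map $f$ is \emph{tame} if $p\nmid e_f(z)$ for all $z\in\BP^1(K)$. Tame maps are separable.
\item A point $z$ is \emph{critical} if $e_f(z)>1$. The set of images of critical points is $V(f)$, and $P(f)$ is the smallest set that contains $V(f)$ and is mapped to itself by $f$.
\item For $t\in K\smallsetminus\{0,1\}$ we put $X_t=\{0,1,\infty,t\}$ and $\iota_t(x)=(x-t)/(x-1)$. The involution $\iota_t$ exchanges $0$ with $t$ and $1$ with $\infty$.
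\item A map $f$ of degree at least $2$ is a \emph{Latt\`es map} if $f\circ\pi=\pi\circ\psi$ for some elliptic curve $E$ and non-constant morphisms $\pi\colon E\to\BP^1$ and $\psi\colon E\to E$.
\end{itemize}

\section{Basic results on tame maps}
\label{Sec-Basic}

Subsection~\ref{Subsec-Coverings} sets up a language for composing maps while keeping track of their critical values. Subsection~\ref{Subsec-Twist} describes the effect of multiplying a tame map by a $q$-th power.

\subsection{Coverings of finite sets}
\label{Subsec-Coverings}

\begin{Def}
Let $X,Y\subset\BP^1(K)$ be finite. A \emph{covering} $f\colon X\to Y$ is a tame map $f$ with $f(X)\cup V(f)\subset Y$. It is \emph{full} if $V(f)=Y$.
\end{Def}

\begin{Lem}\label{Lem-Compose}
\
\begin{enumerate}
\item If $g\colon X\to Y$ and $f\colon Y\to Z$ are coverings, then so is $f\circ g\colon X\to Z$, and $V(f\circ g)=V(f)\cup f(V(g))$. In particular $f\circ g$ is full if $f$ is full.
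\item If $f\colon X\to X$ is a full covering and $X\neq\varnothing$, then $\deg f\ge2$ and $P(f)=X$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (a) follows from the multiplicativity of local degrees and the surjectivity of $g$. Part (b) is clear from the definitions.
\end{proof}

\begin{Lem}\label{Lem-Lattes}
A separable Latt\`es map has no periodic critical point.
\end{Lem}
\begin{proof}
Let $f\circ\pi=\pi\circ\psi$. Comparing inseparable degrees, we see that $\psi$ is separable, and hence \'etale. For the $n$-th iterates and any $y\in E(K)$ this gives $e_{f^n}(\pi(y))\,e_\pi(y)=e_\pi(\psi^n(y))\le\deg\pi$. At a periodic critical point the local degrees of the iterates would be unbounded.
\end{proof}

\subsection{Twisting by $q$-th powers}
\label{Subsec-Twist}

\begin{Lem}\label{Lem-Twist}
Let $\varphi$ be a tame map, let $D$ be the set of its zeros and poles, and suppose that $e_\varphi(z)<q$ for all $z\notin D$. Let $a\in\BZ$ be prime to $p$, and let $g\in K(x)^\times$ have all its zeros and poles in $D$. Then the product $f=\varphi^ag^q$ is a tame map. Its set of zeros and poles is $D$, and $e_f(z)=e_\varphi(z)$ for all $z\notin D$.
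\end{Lem}
\begin{proof}
For $z\in D$ the integer $\ord_zf=a\ord_z\varphi+q\ord_zg$ is prime to $p$, and in particular non-zero. Now let $z\notin D$, let $u$ be a local parameter at $z$, and put $e=e_\varphi(z)$. Then $\varphi=\varphi(z)(1+cu^e+\cdots)$ with $c\ne0$, and $g^q=g(z)^q(1+O(u^q))$. Since $e<q$, we obtain $f=f(z)(1+ac\,u^e+\cdots)$ with $f(z)\in K^\times$ and $ac\ne0$.
\end{proof}

\section{Maps with four postcritical points}
\label{Sec-Four}

In Subsection~\ref{Subsec-Family} we construct the basic family. Subsection~\ref{Subsec-Degrees} treats its degrees, and Subsection~\ref{Subsec-Poly} gives the polynomial examples. In Subsection~\ref{Subsec-Portraits} we realize every self-map of a four-point set.

\subsection{The basic family}
\label{Subsec-Family}

Let $N$ be an integer prime to $p$ with $2\le N<q$.

\begin{Def}
A \emph{weight} for $(N,q)$ is a tuple of integers $n=(n_\zeta)_{\zeta\in\mu_N}$ such that
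\[
Nn_\zeta\equiv1\pmod q\ \text{ for all }\zeta,\qquad\text{and}\qquad\sum_{\zeta}n_\zeta=1.
\]
For weights $n$ and $m$, and for $t\in K^\times$ with $t^N\ne1$, we define
\[
f_t^{n,m}(x)=\prod_{\zeta\in\mu_N}\frac{(x-\zeta t)^{n_\zeta}}{(x-\zeta)^{m_\zeta}}
\qquad\text{and}\qquad
\varepsilon=\prod_{\zeta\in\mu_N}\zeta^{\,n_\zeta-m_\zeta}\in\mu_N.
\]
\end{Def}

\begin{Prop}\label{Prop-Family}
The map $f=f_t^{n,m}$ has the following properties.
\begin{enumerate}
\item It is tame, and its set of zeros and poles is $\mu_N\cup t\mu_N$. Its critical points outside this set are $0$ and $\infty$, both of local degree $N$.
\item One has $f(\infty)=1$ and $f(0)=\varepsilon t$.
\item It is a full covering $\{0,\infty\}\cup\mu_N\cup t\mu_N\to X_{\varepsilon t}$.
\item One has $P(f)=X_{\varepsilon t}$, and $f$ has a periodic critical point.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\varphi=(x^N-t^N)/(x^N-1)$. Because $t^N\ne1$, this is the composite of $x^N$ and a M\"obius transformation. So $\varphi$ is tame, its critical points are $0$ and $\infty$, of local degree $N<q$, and its set of zeros and poles is $D=\mu_N\cup t\mu_N$. Choose $a\in\BZ$ with $aN\equiv1\pmod q$. All $n_\zeta$ and $m_\zeta$ are congruent to $a$ modulo $q$, and hence $f=\varphi^ag^q$ with
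\[
g=\prod_\zeta(x-\zeta t)^{(n_\zeta-a)/q}\,(x-\zeta)^{-(m_\zeta-a)/q}.
\]
The exponents in $g$ add up to zero, so $g$ has no zero or pole outside $D$. Now (a) follows from Lemma~\ref{Lem-Twist}.

Part (b) follows from $\sum n_\zeta=\sum m_\zeta=1$, which gives $f(\infty)=1$ and
\[
f(0)=\frac{(-t)\prod\zeta^{n_\zeta}}{(-1)\prod\zeta^{m_\zeta}}=\varepsilon t.
\]
By (a) and (b), $f$ is a covering as in (c), and $1$ and $\varepsilon t$ are critical values. Every weight has a positive entry. No entry equals $1$, because $N\not\equiv1\pmod q$. So $f$ has a multiple zero and a multiple pole, and (c) follows.

The set $X_{\varepsilon t}$ is contained in the source of the covering in (c), so $P(f)=X_{\varepsilon t}$ by Lemma~\ref{Lem-Compose}(b). Finally $f$ maps $\{1,\varepsilon t\}$ into $\{0,\infty\}$. Hence every cycle in $X_{\varepsilon t}$ contains one of the critical points $0$ and $\infty$.
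\end{proof}

\begin{Ex}\label{Ex-DegreeP}
Let $p$ be odd, $q=p$ and $N=2$. Let $n=m$ be given by $n_{\pm1}=(1\pm p)/2$. Then $f_t^{n,m}$ is the map \eqref{Eqn-DegreeP} of degree $p$. One can check this case directly from
\[
\frac{f_t'}{f_t}=\frac{x}{x^2-t^2}-\frac{x}{x^2-1}=\frac{(t^2-1)\,x}{(x^2-t^2)(x^2-1)}.
\]
The local degree is $(p+1)/2$ at $1$ and $t$, it is $(p-1)/2$ at $-1$ and $-t$, and it is $2$ at $0$ and $\infty$.
\end{Ex}

\begin{Ex}\label{Ex-Fixed}
Let $q\ge3$ and $N=q-1$. Let $n=m$ be given by $n_1=q-1$ and $n_\zeta=-1$ for $\zeta\ne1$. For $t\in K\smallsetminus\BF_q$ we obtain the map
\[
f_{q,t}(x)=\Big(\frac{x-t}{x-1}\Big)^q\,\frac{x^{q-1}-1}{x^{q-1}-t^{q-1}}
\]
of degree $2q-3$. It is a full covering $\BP^1(\BF_q)\cup\{t\}\to X_t$. Its critical points are exactly the four points of $X_t$, each of local degree $q-1$, and on $X_t$ it agrees with $\iota_t$. So all critical points of $\iota_t\circ f_{q,t}$ are fixed. For $q=4$ this gives a counterexample to (R) of degree $5$ in characteristic $2$.
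\end{Ex}

\subsection{Degrees}
\label{Subsec-Degrees}

\begin{Thm}\label{Thm-Degrees}
Suppose that $d\ge q^2-2$ for some $q\ge5$, or that $p$ is odd and $d=p$. Then for all but finitely many $t\in K$ there is a tame map $f$ of degree $d$ with a periodic critical point and with $P(f)=X_t$.
\end{Thm}
\begin{proof}
The case $d=p$ is Example~\ref{Ex-DegreeP}. In the other case let $N=q-1$. By Proposition~\ref{Prop-Family}(d), applied to $\varepsilon^{-1}t$, it suffices to find weights $n$ and $m$ for which $f_t^{n,m}$ has degree $d$.

Let $1\le i\le N-1$ and $A\ge i$. There are integers $(a_\zeta)_{\zeta\in\mu_N}$ with sum $1$ of which exactly $i$ are positive, and such that the positive ones add up to $A$: take one of the remaining entries to be $1-A$ and the others to be $0$. Then $n_\zeta=qa_\zeta-1$ defines a weight, whose positive entries add up to $qA-i$. Define a second weight $m$ in the same way from integers $1\le j\le N-1$ and $B\ge j$. Its negative entries add up to $-(qB-j-1)$. Counting zeros, we find
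\[
\deg f_t^{n,m}=q(A+B)-(i+j)-1.
\]
Choose $r\in\{2,\dots,q+1\}$ with $d+r+1\equiv0\pmod q$. Since $q\ge5$, we have $r\le2(N-1)$, so we can write $r=i+j$ with $i$ and $j$ in the allowed range. From $d+1\ge q^2-1\ge(q-1)r$ we get $(d+r+1)/q\ge r$. Hence we can choose $A\ge i$ and $B\ge j$ with $A+B=(d+r+1)/q$.
\end{proof}

Taking $q=8$ for $p=2$, $q=9$ for $p=3$, and $q=p$ otherwise, we obtain Theorem~\ref{Thm-Intro}(a).

\subsection{Polynomials}
\label{Subsec-Poly}

In this subsection $p$ is odd. The next lemma realizes the classical Landen transformation by a polynomial covering. Since that transformation is an involution, two steps lead back to the initial set.

\begin{Lem}\label{Lem-Landen}
Let $\alpha,\beta\in K^\times$ with $\alpha\ne\pm\beta$. Then the polynomial
\[
G_{\alpha,\beta}(x)=-(\alpha\beta)^{-2p}\,x^{2p-1}(x-\alpha^2)(x-\beta^2)
\]
is a full covering $\{0,\infty,\alpha^2,\beta^2\}\to\{0,\infty,(\alpha+\beta)^2,(\alpha-\beta)^2\}$.
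\end{Lem}
\begin{proof}
We have $G_{\alpha,\beta}=\varphi g^p$ for
\[
\varphi=\alpha^2+\beta^2-x-\frac{\alpha^2\beta^2}x
\qquad\text{and}\qquad
g=\Big(\frac x{\alpha\beta}\Big)^2.
\]
The map $\varphi$ has degree $2<p$. Its zeros and poles are $\alpha^2$, $\beta^2$, $0$ and $\infty$, and its critical points are $\pm\alpha\beta$. By Lemma~\ref{Lem-Twist} with $q=p$, the polynomial $G_{\alpha,\beta}$ is tame, and its critical points are $0$, $\infty$ and $\pm\alpha\beta$. Since $g(\pm\alpha\beta)=1$, its value at $\pm\alpha\beta$ is $\varphi(\pm\alpha\beta)=(\alpha\mp\beta)^2$.
\end{proof}

\begin{Thm}\label{Thm-Poly}
For every $t\in K\smallsetminus\{0,1\}$ there is a tame polynomial $f$ of degree $(2p+1)^2$ with $P(f)=X_t$.
\end{Thm}
\begin{proof}
Choose $s$ with $s^2=t$, and put $Y=\{0,\infty,(s+1)^2,(s-1)^2\}$. By Lemma~\ref{Lem-Landen} we have full coverings $G_{s,1}\colon X_t\to Y$ and $G_{s+1,s-1}\colon Y\to\{0,\infty,4t,4\}$. So $f=\frac14\,G_{s+1,s-1}\circ G_{s,1}$ is a full covering $X_t\to X_t$, and Lemma~\ref{Lem-Compose}(b) applies.
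\end{proof}

\begin{Rem}
Both factors of $f$ have coefficients in $\BF_p(t)$. Explicitly,
\[
G_{s,1}=-\frac{x^{2p-1}(x-1)(x-t)}{t^p},\qquad
\tfrac14\,G_{s+1,s-1}=-\frac{x^{2p-1}\big(x^2-2(t+1)x+(t-1)^2\big)}{4\,(t-1)^{2p}}.
\]
\end{Rem}

\begin{Ques}
The construction needs a tame map $\varphi$ of degree $2$, and so it leaves the case $p=2$ open. Does (R) hold for tame polynomials in characteristic $2$?
\end{Ques}

\subsection{Prescribed dynamics}
\label{Subsec-Portraits}

Let $t\in K\smallsetminus\{0,1\}$. At most one prime $N$ satisfies $t^N=1$. So we can fix a prime $N\ne p$ with $t^N\ne1$, and then some $q>N$. We call an integer $b$ \emph{admissible} if $N\mid b$ and $Nb\equiv1\pmod q$. By the Chinese remainder theorem there are admissible integers of both signs. For admissible $b$ define $n(b)$ by
\begin{equation}\label{Eqn-Weight}
n(b)_1=1-(N-1)b,\qquad n(b)_\zeta=b\ \text{ for }\zeta\ne1.
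\end{equation}
This is a weight, since $1-(N-1)b\equiv b\pmod q$. It satisfies $\prod\zeta^{n(b)_\zeta}=1$. Moreover $n(b)_1\ge2$ if $b<0$, and $n(b)_1<0$ if $b>0$.

\begin{Lem}\label{Lem-Elementary}
Let $h\colon X_t\to X_t$ fix $0$ and $\infty$ and map $\{1,t\}$ into itself. Then $h$ is the restriction of a full covering $X_t\to X_t$. If $h$ is the identity, the covering can be chosen so that all points of $X_t$ are critical.
\end{Lem}
\begin{proof}
Let $b$ and $b'$ be admissible, and let $f=f_t^{n(b),n(b')}$. Then $\varepsilon=1$, so by Proposition~\ref{Prop-Family} the map $\iota_t\circ f$ is a full covering $X_t\to X_t$ that fixes $0$ and $\infty$. The value $f(t)$ is $0$ if $b<0$ and $\infty$ if $b>0$. The value $f(1)$ is $\infty$ if $b'<0$ and $0$ if $b'>0$. Hence the four choices of signs give the four self-maps of $\{1,t\}$. The identity occurs for $b,b'<0$. In this case the local degrees at $0$, $\infty$, $t$, $1$ are $N$, $N$, $n(b)_1$, $n(b')_1$, all at least $2$.
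\end{proof}

\begin{Thm}\label{Thm-Portraits}
Let $X\subset\BP^1(K)$ have four elements, and let $h\colon X\to X$ be any map. Then there is a tame map $f$ with $P(f)=X$ and $f|_X=h$ for which every point of $X$ is critical.
\end{Thm}
\begin{proof}
Let $S$ be the set of restrictions to $X$ of full coverings $X\to X$. It is closed under composition by Lemma~\ref{Lem-Compose}(a). Any three points of $X$ can be moved to $0$, $\infty$, $1$ by a M\"obius transformation. So by Lemma~\ref{Lem-Elementary} the set $S$ contains all transpositions, and hence all permutations. For $y\ne z$ in $X$ it also contains the map $\kappa_{y,z}$ that sends $y$ to $z$ and fixes the other points.

We show that $h\in S$ by descending induction on $\#h(X)$. If $h(y)=h(z)$ with $y\ne z$, let $h'$ agree with $h$ away from $y$, and let $h'(y)$ be a point of $X\smallsetminus h(X)$. Then $h'\in S$ by induction, and $h=h'\circ\kappa_{y,z}$.

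So $h$ is the restriction of a full covering $f_1\colon X\to X$. By Lemma~\ref{Lem-Elementary} there is also a covering $f_2\colon X\to X$ for which every point of $X$ is fixed and critical. The map $f=f_1\circ f_2$ has the required properties.
\end{proof}

\section{Larger postcritical sets}
\label{Sec-Large}

This section proves Theorem~\ref{Thm-Intro2}. In Subsection~\ref{Subsec-Roots} we lift the maps of Section~\ref{Sec-Four} along a power map, which works for every $p$. In Subsection~\ref{Subsec-OnePoint} we prescribe the postcritical set exactly when $p$ is odd.

\subsection{Lifting along power maps}
\label{Subsec-Roots}

\begin{Prop}\label{Prop-Roots}
Let $M\geq1$ be prime to $p$, and let $s\in K^\times$ with $s^M\ne1$. Then there is a tame map whose postcritical set is $Y=\{0,\infty\}\cup\mu_M\cup s\mu_M$.
\end{Prop}
\begin{proof}
Put $t=s^M$ and $\pi(x)=x^M$, so that $Y=\pi^{-1}(X_t)$. Choose $N$ and $q$ as in Subsection~\ref{Subsec-Portraits}. Since $MN$ is prime to $p$, there is an admissible $b<0$ that is divisible by $M$. Then $g=f_t^{n(b),n(b)}\circ\iota_t$ is a covering $X_t\to X_t$ for which every point of $X_t$ is fixed and critical. By \eqref{Eqn-Weight}, the order of $g$ at $0$ is congruent to $1$ modulo $M$, and its order at any point of $K^\times$ is $0$ or $\pm b$. Hence $g=xR(x)^M$ for some $R\in K(x)$.

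The map $f=xR(x^M)$ satisfies $\pi\circ f=g\circ\pi$. It follows that $f$ is tame and that $f(Y)\subset Y$. Also $\pi(V(f))\subset V(g\circ\pi)\subset X_t$, so $f$ is a covering $Y\to Y$.

Let $z\in Y$. Then $\pi(f(z))=\pi(z)$, so $\pi$ has the same local degree at $z$ and at $f(z)$. Therefore $e_f(z)=e_g(\pi(z))\ge2$. Finally, $f$ commutes with the action of $\mu_M$, which is transitive on each fiber of $\pi$. So $f(Y)=Y$. Thus $f$ is full, and Lemma~\ref{Lem-Compose}(b) gives $P(f)=Y$.
\end{proof}

Every finite subset of $\BP^1(k)$ lies in $\{0,\infty\}\cup\mu_M$ for some $M$ prime to $p$. So the proposition implies the first assertion of Theorem~\ref{Thm-Intro2}.

\subsection{Sets with one transcendental point}
\label{Subsec-OnePoint}

In this subsection $p$ is odd. Then every map of degree $2$ over $k$ is obtained from $x^2$ by composing on both sides with elements of $\PGL_2(k)$. In particular it is tame, and its two critical values can be prescribed.

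\begin{Def}
For $s,s'\in K\smallsetminus k$ we write $s\succ s'$ if the following holds. For all finite sets $C,C'\subset\BP^1(k)$ with $\#C\ge3$ there is a covering $f\colon C'\cup\{s'\}\to C\cup\{s\}$ with $s\in V(f)$.
\end{Def}

This relation is transitive by Lemma~\ref{Lem-Compose}(a).

\begin{Lem}\label{Lem-Push}
Let $s\in K\smallsetminus k$, and let $\beta$ be a composite of maps of degree at most $2$ over $k$. Then $s\succ\beta(s)$.
\end{Lem}
\begin{proof}
Suppose first that $\beta$ has degree $1$, and let $C$ and $C'$ be given. Choose $\gamma\in\PGL_2(k)$ with $\gamma(C)\supset\{0,1,\infty\}$, and choose $q\ge3$ with $\gamma\beta^{-1}(C')\subset\BP^1(\BF_q)$. By Example~\ref{Ex-Fixed}, the map $\gamma^{-1}\circ f_{q,\gamma(s)}\circ\gamma\circ\beta^{-1}$ is a covering $C'\cup\{\beta(s)\}\to C\cup\{s\}$ that has $s$ as a critical value.

By transitivity it remains to treat a single map of degree $2$, for all $s$. We take $\beta(x)=(x-1)^2/(x+1)^2$. The M\"obius transformation
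\[
\nu(x)=\frac{s-1}{s+1}\cdot\frac{x-1}{x+1}
\]
sends $1$, $-1$, $-s$, $s$ to $0$, $\infty$, $1$, $\beta(s)$. The map $f_s$ of Example~\ref{Ex-DegreeP} is a covering $\{\pm1,\pm s\}\to X_s$ by Proposition~\ref{Prop-Family}(c). So $f_s\circ\nu^{-1}$ is a covering $X_{\beta(s)}\to X_s$. The case of degree $1$, applied to the identity, provides a covering $C'\cup\{\beta(s)\}\to X_{\beta(s)}$, and a covering $X_s\to C\cup\{s\}$ that has $s$ as a critical value. The composite of these three coverings shows that $s\succ\beta(s)$.
\end{proof}

\begin{Thm}\label{Thm-OnePoint}
Let $C\subset\BP^1(k)$ be finite with $\#C\ge3$, and let $t\in K\smallsetminus k$. Then there is a tame map $f$ with $P(f)=C\cup\{t\}$.
\end{Thm}
\begin{proof}
As in \cite{DKM}, we compose a map that creates the desired critical values with a map that collapses the given set.

There is a composite $\beta$ of maps of degree $2$ over $k$ with $V(\beta)=C$. To see this, start with a map of degree $2$ branched over two points of $C$. Suppose that $\beta_0$ has been constructed with $V(\beta_0)\subset C$, and let $c\in C\smallsetminus V(\beta_0)$. Choose $\beta_1$ of degree $2$ that is branched over a point of $\beta_0^{-1}(c)$ and a point of $\beta_0^{-1}(V(\beta_0))$. Then $V(\beta_0\circ\beta_1)=V(\beta_0)\cup\{c\}$, and we continue in this way.

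Choose $s$ with $\beta(s)=t$. Then $s\in K\smallsetminus k$, and $s\succ t$ by Lemma~\ref{Lem-Push}. So there is a covering $g\colon C\cup\{t\}\to\beta^{-1}(C)\cup\{s\}$ with $s\in V(g)$. By Lemma~\ref{Lem-Compose}(a), $f=\beta\circ g$ is a full covering of $C\cup\{t\}$ to itself.
\end{proof}

\begin{Ques}
All our families have one parameter. Is there a tame postcritically finite map that cannot be conjugated into a field of transcendence degree at most one over $\BF_p$?
\end{Ques}

\section{Multipliers and lifting}
\label{Sec-Appl}

Both results of this section concern the maps $f_{q,t}$ of Example~\ref{Ex-Fixed}. In Subsection~\ref{Subsec-Mult} we let $t$ approach a point of $\BF_q$, where the map degenerates to an inseparable one. In Subsection~\ref{Subsec-Lift} we show that only finitely many of the maps $\iota_t\circ f_{p,t}$ have a postcritically finite lift.

\subsection{Attracting fixed points}
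\label{Subsec-Mult}

\begin{Prop}\label{Prop-Attracting}
Suppose that $K$ is complete for a non-trivial absolute value. Let $q\ge3$, let $t_0\in\BF_q\smallsetminus\{0,1\}$, and let $t\in K$ satisfy $0<|t-t_0|<1$. Then $f=f_{q,t}$ has a fixed point $z$ with $|f'(z)|=|t-t_0|$. No critical orbit of $f$ converges to $z$.
\end{Prop}
\begin{proof}
Write $f=U/W$ with $U=(x-t)^q(x^{q-1}-1)$ and $W=(x-1)^q(x^{q-1}-t^{q-1})$. The reduction of the polynomial $xW-U$ to the residue field is
\[
(x^{q-1}-1)\big((x-1)^{q+1}-(1-t_0)\big).
\]
The second factor has $q+1$ distinct roots. At most two of them lie in $\BF_q$, since $(x-1)^{q+1}=(x-1)^2$ there. A root outside $\BF_q$ is a simple root of the product, and by Hensel's lemma it lifts to a root $z$ of $xW-U$. The elements $z$, $z-1$, $z^{q-1}-1$ and $z^{q-1}-t^{q-1}$ have absolute value $1$. So $W(z)\ne0$ and $f(z)=z$. Logarithmic differentiation gives
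\[
f'(z)=\frac{z^{q-1}\,(t^{q-1}-1)}{(z^{q-1}-1)(z^{q-1}-t^{q-1})}.
\]
Hence $|f'(z)|=|t^{q-1}-1|=|t-t_0|$. All critical orbits lie in the finite set $X_t$, which does not contain $z$.
\end{proof}

In particular the multiplier $f'(z)$ is transcendental over $\BF_p$. So, in contrast to flexible Latt\`es maps, the maps $f_{q,t}$ have multipliers that vary with $t$.

\subsection{Maps without a postcritically finite lift}
\label{Subsec-Lift}

In this subsection $p$ is odd, and $L$ is an algebraically closed complete non-archimedean field of characteristic zero with valuation ring $\CO_L$ and residue field $K$. We say that $F\in L(x)$ has \emph{good reduction} $f\in K(x)$ if it is a quotient of polynomials over $\CO_L$ whose reductions have quotient $f$, and if $\deg F=\deg f$. The following lemma is a simple case of the argument of \cite{BIJL}.

\begin{Lem}\label{Lem-Disc}
Let $F\in L(x)$ be postcritically finite with good reduction $f$. Let $\bar z$ be a fixed point of $f$ of local degree $e$, where $2\le e<p$. Then $F$ has a fixed point of local degree $e$ that reduces to $\bar z$.
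\end{Lem}
\begin{proof}
After conjugating by an element of $\PGL_2(\CO_L)$ we may assume that $\bar z=0$. On the open unit disc $\Delta$ the map $F$ is a power series $\sum a_ix^i\in\CO_L[[x]]$, whose reduction vanishes to order $e$. The reduction of $F(x)-x$ vanishes to order one, so $F$ has a fixed point in $\Delta$. After a translation we may assume that $a_0=0$. Since $|a_1|<1$, we have $|F(z)|<|z|$ for all non-zero $z\in\Delta$. The series $F$ has $e$ zeros in $\Delta$, counted with multiplicity, and we must show that they are all at $0$.

Suppose not, and let $r$ be the least absolute value of a non-zero one. Let $m\le e$ be the number of zeros of $F$ in the disc $|z|\le r$. It is the largest index $i$ at which $|a_i|r^i$ is maximal. As $m<p$, we have $|m|=1$, so $m$ is also the largest index at which $|ia_i|r^{i-1}$ is maximal. Hence $F'$ has $m-1$ zeros in this disc. Since $F$ has at least two distinct zeros there, its zeros account for at most $m-2$ of them. So there is a critical point $c$ with $|c|\le r$ and $F(c)\ne0$, and therefore $0<|F(c)|<r$. But $F$ maps the set $0<|z|<r$ to itself and strictly decreases absolute values on it. Thus the orbit of $c$ is infinite, a contradiction.
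\end{proof}

\begin{Thm}\label{Thm-NoLift}
There is a finite set $T\subset\overline\BF_p$, depending only on $p$, with the following property. If $t\in K\smallsetminus(\BF_p\cup T)$, then no postcritically finite map over $L$ has good reduction $\iota_t\circ f_{p,t}$.
\end{Thm}
\begin{proof}
Put $d=2p-3$. Let $\Lambda$ be the set of $\lambda\in\BC\smallsetminus\{0,1\}$ for which $\{0,1,\infty,\lambda\}$ is the postcritical set of a complex map of degree $d$ with a periodic critical point. By Lemma~\ref{Lem-Lattes}, whose proof is valid over $\BC$, and by (R) over $\BC$, the set $\Lambda$ is finite. It is stable under all automorphisms of $\BC$. So it is contained in the set of roots of a primitive polynomial $R\in\BZ[x]$. Let $T$ be the set of roots of the reduction of $R$ modulo $p$.

Suppose that $F$ is postcritically finite with good reduction $\iota_t\circ f_{p,t}$. By Example~\ref{Ex-Fixed} and Lemma~\ref{Lem-Disc}, it has four fixed points of local degree $p-1$ that reduce to the points of $X_t$. After conjugation by an element of $\PGL_2(\CO_L)$ with trivial reduction, they are $0$, $1$, $\infty$ and some $\lambda\in\CO_L$ that reduces to $t$. Since $4(p-2)=2d-2$, the Riemann--Hurwitz formula shows that $F$ has no further critical points. So $P(F)=\{0,1,\infty,\lambda\}$. Embedding the field generated by $\lambda$ and the coefficients of $F$ into $\BC$, we find $R(\lambda)=0$. Hence $t\in T$.
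\end{proof}

\end{document}
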